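\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Equivariant formality of isotropy actions in higher corank}
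\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every corank, the pairs $G>K$ of compact, connected Lie groups with $G$ simple for which $K$ acts equivariantly formally on $G/K$. For arbitrary $G$ we parametrize all such pairs, list them when $\rk G-\rk K\le 2$, and reduce each higher corank to finitely many ambient Lie algebras.
\end{abstract}

\section{Introduction}

An action of a compact group $K$ on a space $X$ is \emph{equivariantly formal} if every rational cohomology class of $X$ extends over the Borel construction $X_K$. A pair $G\ge K$ of compact, connected Lie groups is \emph{isotropy-formal} if the left action of $K$ on $G/K$ has this property. Its \emph{corank} is $\rk G-\rk K$.

Pairs of corank zero are isotropy-formal, as are symmetric pairs and several of their generalizations \cite{G,GN,AK}. Carlson \cite{C} settled the case $\rk K=1$. Carlson and He \cite{CH} settled corank one by classifying homogeneous rational products of two spheres, and Fok \cite{F} has since treated corank one by invariant theory. As far as we know, these are the only ranges classified so far.

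We remove the restriction on the corank when $G$ is simple, and pass from corank one to corank two when $G$ is arbitrary. The starting point is a criterion of Carlson and Fok \cite{CF}. It implies that the normalizer of an isotropy-formal torus acts as a Weyl group whose degrees are among those of $G$, and this leaves few possibilities.

\begin{notation}
Let $S\le T$ be maximal tori of $K$ and $G$, with Lie algebras $\fs\le\ft$, and let $W$ be the Weyl group of $G$. We give $\ft$ a $W$-invariant inner product and the rational structure spanned by $\ker\exp$, so that subtori correspond to rational subspaces. For $Y\le\ft$, write $W_Y$ for the pointwise stabilizer of $Y$ and $N(Y)\le \mathrm{GL}(Y)$ for the group induced by its setwise stabilizer.

Isotropy-formality depends only on $(W,\ft,\fs)$; see Theorem~\ref{CF}. We therefore apply the term to $\fs$, disregard finite covers, and write $B_n$ for both $B_n$ and $C_n$. Finally, $\R^m_0=\{x\in\R^m:\sum x_i=0\}$.
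\end{notation}

\begin{definition}\label{test}
A \emph{Weyl group} $\Gamma$ on a real vector space $U$ with a rational structure is a finite group generated by rational reflections; fixed vectors are allowed. Its \emph{degrees} are the polynomial degrees of its basic invariants. Put $\zeta_d=e^{2\pi i/d}$. A \emph{$d$-vector} is a $v\in U_\C$ with $\gamma v=\zeta_dv$ for some $\gamma\in\Gamma$. If $g_1,\dots,g_m$ are the basic invariants of degree $d$, then \emph{test vectors} of degree $d$ are $d$-vectors $v_1,\dots,v_m$, defined over $\Q(\zeta_d)$, with $\det(g_a(v_b))\ne0$.
\end{definition}

Test vectors always exist, and any choice will do. In type $A$ one may take $(1,\zeta_d,\dots,\zeta_d^{d-1},0,\dots,0)$, and in type $B$ one may take $(1,\zeta_d,\dots,\zeta_d^{d/2-1},0,\dots,0)$.

For the exceptional groups, use the subsystem $3A_2$ to identify the Cartan subalgebra of $E_6<E_7$ with $(\R_0^3)^3$, and put
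\[
\ff=\{(x,y,y):x,y\in\R^3_0\},\qquad
P_{a,b,c}=\{(ax,bx,cx):x\in\R^3_0\},\quad (a,b,c)\in\Q^3\setminus\{0\}.
\]
The space $\ff$ is a Cartan subalgebra of $F_4<E_6$.

\begin{theorem}\label{simple}
Let $G$ be simple and $0<\rk K<\rk G$.
\begin{enumerate}
\item Let $G$ be $\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, or, with $n\ge4$, $\SO(2n)$. Let $\Lambda\subset\fs^*$ be the multiset of weights of the defining complex representation. Then $(G,K)$ is isotropy-formal if and only if there is an irreducible Weyl group $\Gamma\neq1$ on $\fs$, with distinct degrees, such that
\begin{itemize}
\item $\Gamma$ preserves $\Lambda$ and, for $\SO(2n)$, the restricted Pfaffian $x_1\cdots x_n|_\fs$;
\item $I_d:=\sum_{\lambda\in\Lambda}\lambda(v_d)^d\ne0$ for each degree $d$ of $\Gamma$, where $v_d$ is the test vector.
\end{itemize}
\item Let $G$ be exceptional. Then $(G,K)$ is isotropy-formal if and only if $\fs$ is conjugate to one of the following.
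\[
\begin{array}{c|l|l|l}
G&\rk K=1&\rk K=2&\rk K=4\\ \hline
G_2,\ E_8&\text{any rational line}&\text{none}&\text{none}\\
F_4&\text{any rational line}&P_{a,b,b}&\text{none}\\
E_6&\text{any rational line in }\ff&P_{a,b,b}&\ff\\
E_7&\text{any rational line}&P_{a,b,c}&\ff
\end{array}
\]
\end{enumerate}
\end{theorem}

For example, $(E_8,K)$ is isotropy-formal exactly when $\rk K\in\{0,1,8\}$. To pass to other groups we use one construction.

\begin{definition}\label{block}
A \emph{block} is an isotropy-formal subspace $Y$ of the Cartan subalgebra $\ft_1$ of a simple group. Fix a chamber of the reflection group $W_Y$. Let $C_Y$ consist of the Weyl group elements preserving both $Y$ and this chamber, and let $F_Y\le \ft_1$ be the fixed space of $C_Y$.

Let $\fs'\le\ft'$ be isotropy-formal for another group. A \emph{twist} is a rational linear map $\psi\colon\fs'\to F_Y$ such that for each $\gamma\in N(\fs')$ there is $w\in W_Y$ with $\psi\gamma=w\psi$. \emph{Attaching} $Y$ to $\fs'$ along $\psi$ produces
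\[
\{(u,\psi u+y):u\in\fs',\ y\in Y\}\le\ft'\oplus\ft_1 .
\]
\end{definition}

Coranks add under attachment. Table~\ref{blocks} lists the blocks of corank one and two, and Remark~\ref{twists} lists their twists.

\begin{theorem}\label{two}
Let $G$ be any compact, connected Lie group and let $\rk G-\rk K\le2$. Then $(G,K)$ is isotropy-formal if and only if, up to automorphisms of the simple factors of $\fg$, one of the following holds.
\begin{enumerate}
\item The space $\fs$ arises from a rational subspace of the center of $\fg$ by attaching one block for each simple factor, in some order. Each block is a full Cartan subalgebra or appears in Table~\ref{blocks}.
\item We have $\ft=\ft'\oplus\ft_1\oplus\ft_2$, where each of $\ft_1,\ft_2$ belongs to a simple factor of type $B_2$ or $G_2$, and
\[
\fs=\ft'\oplus\R(y_1+z_2)\oplus\R(z_1+y_2).
\]
Here $y_j,z_j\in\ft_j$ are rational vectors spanning perpendicular root lines, and $|y_1||y_2|\ne|z_1||z_2|$.
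\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering\small
$\begin{array}{c|l|l|l|l|l}
c&G&Y&N(Y)&W_Y&F_Y\\ \hline
\ge1&A_{r+c}&(x,0,\dots,0),\ x\in\R^{r+1}_0&A_r&A_{c-1}&Y^\perp\\
\ge1&B_{r+c}&(x,0,\dots,0),\ x\in\R^r&B_r&B_c&Y^\perp\\
\ge1&D_{r+c}&(x,0,\dots,0),\ x\in\R^r&B_r&D_c&Y^\perp\cap e_{r+c}^\perp\\ \hline
1,2&\text{rank }c&0&1&W&\ft\\
1,2&B_2,G_2,B_3&\text{any rational line}&A_1&\text{varies}&\ker(w_Y+1)\\ \hline
1&A_3&(x,-x),\ x\in\R^2&B_2&1&0\\
1&B_3&\R^3_0&G_2&1&0\\
1&B_4,D_4&\R^4_0&B_3&1&0\\ \hline
2&A_3&\R(a,b,-b,-a)&A_1&1&\R(1,-1,-1,1)\\
2&A_3&\R(1,1,-1,-1)&A_1&A_1^2&\R(1,-1,1,-1)\\
2&A_4&(x,-x,0),\ x\in\R^2&B_2&1&\R(1,1,1,1,-4)\\
2&A_5&(x,-x),\ x\in\R^3&B_3&1&0\\
2&B_4&\R^3_0\times0&G_2&A_1&\R e_4\\
2&D_4&\R^3_0\times0&G_2&1&0\\
2&B_5&\R^4_0\times0&B_3&A_1&\R e_5\\
2&D_5&\R^4_0\times0&B_3&1&\R e_5\\
2&B_4,D_4&(s,s,t,t)&B_2&A_1^2&\R(1,-1,1,-1)\\
2&B_4,D_4&(as,bs,at,bt)&B_2&1&0\\
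2&B_4,D_4&(as+bt,as-bt,bs+at,bs-at)&B_2&1&0\\
2&B_4&(as,at,s+t,s-t)&B_2&1&0\\
2&F_4&\text{any }P_{a,b,b}&G_2&1\text{ or }A_2&\ker(w_Y+1)\\
2&E_6&\ff&F_4&1&0
\end{array}$
\caption{Blocks of corank $c$. The first three rows, with $r\ge1$, are the \emph{standard} blocks. In the classical rows, $s,t$ range over $\R$ and $a>b>0$ are fixed rationals. The group $W_Y$ is generated by the reflections in roots perpendicular to $Y$, and $w_Y$ is its longest element.}
\label{blocks}
\end{table}

With no restriction on either $G$ or the corank, we obtain a parametrization and a finiteness theorem, though not a table. Given a Weyl group $\Gamma$ on $U$ and a linear map $\phi\colon U\to\ft$, define the \emph{index matrix} $M_d(\phi)=\big(f_a(\phi v_b)\big)$. Its rows are indexed by the basic invariants $f_a$ of $W$ of degree $d$, and its columns by the test vectors $v_b$ of degree $d$. Call a pair \emph{indecomposable} if it is not, up to finite covers, a product of two pairs with ambient groups of positive dimension.

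\begin{theorem}\label{general}
Let $G$ be any compact, connected Lie group.
\begin{enumerate}
\item The isotropy-formal subspaces of $\ft$ are exactly the images $\phi(U)$, where $\Gamma$ is a Weyl group on $U$, the rational map $\phi\colon U\to\ft$ is equivariant for some injective homomorphism $\Gamma\to W$, and every $M_d(\phi)$ has independent columns. They are thus parametrized by the rational points of Zariski-open subsets of finitely many vector spaces.
\item If $(G,K)$ is indecomposable and isotropy-formal of corank $c\ge1$, then $G$ has at most $c+1$ simple factors and its center has dimension at most $c$. If some simple factor has rank greater than $2c+2$, then, up to an automorphism of that factor, the pair arises by attaching a standard block to an isotropy-formal pair of smaller corank.
\end{enumerate}
\end{theorem}

So in each corank, apart from taking products, adding factors of corank zero, and attaching standard blocks, only finitely many Lie algebras $\fg$ need be examined.

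\begin{discussion}[Relation to earlier work]
The rank-one cases above are due to Carlson \cite{C}, and the corank-one cases to Carlson and He \cite{CH}. Fok \cite{F} obtains the corank-one list for simple $G$ by bounding the degree of a single invariant. Douglass and R\"ohrle \cite{DR}, continuing work of Richardson, compare exponents to decide when restriction of invariants to an intersection of root hyperplanes is surjective; for subspaces of that kind, surjectivity is covered by their work. Losik and Rainer \cite{LR} study the same surjectivity for symmetric groups. The entries of $M_d$ are analogues of Dynkin's invariants of a homomorphism of Lie groups \cite{D}, although here $\Gamma$ need not be the Weyl group of a subgroup.
\end{discussion}

\section{Reduction to index matrices}

Write $A(\fs)$ for the image of the restriction $\R[\ft]^W\to\R[\fs]$. All the topology we need is contained in the following theorem, which sharpens a result of Shiga and Takahashi.

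\begin{theorem}[Carlson, Carlson--Fok \cite{C,CF}; see {\cite[Thm.~2.1, Lem.~2.4]{CH}}]\label{CF}
The pair $(G,K)$ is isotropy-formal if and only if $N(\fs)$ is generated by reflections and $A(\fs)=\R[\fs]^{N(\fs)}$.
\end{theorem}

Besides standard facts on root systems, we use one other result.

\begin{theorem}[Springer {\cite[3.2, 3.4]{S}}]\label{Springer}
Let exactly $m$ degrees of a finite reflection group be divisible by $d$. Among the $\zeta_d$-eigenspaces of its elements, those maximal under inclusion have dimension $m$ and are mutually conjugate. On each of them, the $m$ basic invariants of degree divisible by $d$ are algebraically independent.
\end{theorem}

For a Weyl group these eigenspaces are defined over $\Q(\zeta_d)$, so test vectors exist. We will often use the elementary fact that a homogeneous invariant whose degree is not divisible by $d$ vanishes on every $d$-vector.

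\begin{lemma}\label{cover}
Let a finite group $H$ act linearly on a real vector space $V$. If linear maps $\phi,\phi'\colon U\to V$ satisfy $f\phi=f\phi'$ for all $f\in\R[V]^H$, then $\phi'=h\phi$ for some $h\in H$.
\end{lemma}
\begin{proof}
Invariants separate orbits, so the finitely many subspaces $\ker(\phi'-h\phi)$ cover $U$. One of them is therefore $U$.
\end{proof}

If $A(\fs)=\R[\fs]^\Gamma$ for a finite $\Gamma\le\mathrm{GL}(\fs)$, then applying the lemma to $W$ and to $\Gamma$ gives $\Gamma=N(\fs)$. Hence $\fs$ is isotropy-formal exactly when $A(\fs)$ is the invariant ring of some Weyl group on $\fs$.

Call $\phi\colon U\to\ft$ \emph{admissible} for $(\Gamma,W)$ if for each $\gamma\in\Gamma$ there is $w\in W$ with $\phi\gamma=w\phi$.

\begin{proposition}\label{criterion}
Let $\Gamma$ be a Weyl group on $U$ and let $\phi\colon U\to\ft$ be rational and admissible. All the $M_d(\phi)$ have independent columns if and only if $\phi$ is injective, $\phi(U)$ is isotropy-formal, and $\phi$ identifies $\Gamma$ with $N(\phi U)$.
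\end{proposition}
\begin{proof}
Each $f_a\phi$ is $\Gamma$-invariant. In degree $d$ it therefore equals $\sum_e c_{ae}g_e$ plus a polynomial in basic invariants of lower degree. The latter vanish on $d$-vectors, so $M_d(\phi)=(c_{ae})\,(g_e(v_b))$, and the second factor is invertible. Thus the rank conditions say that $\phi^*\colon\R[\ft]^W\to\R[U]^\Gamma$ is surjective on indecomposables, or equivalently, surjective. Surjectivity forces $\phi$ to be injective, since the invariants of positive degree have no common zero but $0$. Now use Theorem~\ref{CF} and the observation following Lemma~\ref{cover}.
\end{proof}

\begin{corollary}\label{degrees}
If $\fs$ is isotropy-formal, the degrees of $N(\fs)$ form a submultiset of those of $W$. If moreover $G$ is simple and $\fs\ne0$, then $N(\fs)$ is a nontrivial irreducible Weyl group.
\end{corollary}
\begin{proof}
Each $M_d$ has at least as many rows as columns. For a Weyl group, the multiplicity of the degree $1$ is the dimension of the fixed space, and that of the degree $2$ is the number of irreducible factors.
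\end{proof}

For any subspace $Y\le\ft$, the group $W_Y$ is generated by reflections and acts simply transitively on its chambers, which are permuted by the setwise stabilizer of $Y$. Defining $C_Y$ as in Definition~\ref{block}, we get the familiar splitting (compare \cite{H})
\begin{equation}\label{split}
\operatorname{Stab}_W(Y)=W_Y\rtimes C_Y,\qquad C_Y\cong N(Y).
\end{equation}
For a block, $N(Y)$ fixes no nonzero vector of $Y$, so $F_Y\le Y^\perp$.

\begin{proof}[Proof of Theorem~\ref{general}(1)]
Sufficiency is Proposition~\ref{criterion}. For necessity, take $U=\fs$, let $\phi$ be the inclusion, and embed $\Gamma=N(\fs)$ in $W$ by \eqref{split}. There are only finitely many subgroups of $W$, and each has only finitely many rational representations $U$ of dimension at most $\dim\ft$. The rank conditions are open on $\operatorname{Hom}_\Gamma(U,\ft)$.
\end{proof}

\section{Simple groups}

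\subsection{The classical groups}

\begin{proof}[Proof of Theorem~\ref{simple}(1)]
As basic invariants of $W$ we may take power sums $p_d$ of the weights of the defining representation, together with the Pfaffian for $\SO(2n)$. If $\Gamma$ is as in the statement, it fixes $A(\fs)$, so the inclusion of $\fs$ is admissible by Lemma~\ref{cover}. Since $p_d(v_d)=I_d\neq0$ and basic invariants of lower degree vanish at $v_d$, the single column of $M_d$ is nonzero. Proposition~\ref{criterion} gives sufficiency.

Conversely, let $\fs$ be isotropy-formal and put $\Gamma=N(\fs)$. Except for $\SO(2n)$, the conditions follow at once from Corollary~\ref{degrees} and Proposition~\ref{criterion}.

The degrees of $\SO(2n)$ are $2,4,\dots,2n-2$ and $n\ge4$. The irreducible Weyl groups with an odd or a repeated degree are $A_r$ ($r\ge2$), $E_6$, and $D_r$ ($r\geq 4$). The first has the degree $3$, the second has two odd degrees, and the third would force $r=n$. So the degrees of $\Gamma$ are even and distinct, and only the case $d=n$, with $n$ even, remains.

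In that case the $2n$ numbers $\lambda(v_n)\in\Q(\zeta_n)$ are not all zero and are permuted by multiplication by $\zeta_n$. Their $k$th power sum thus vanishes for $0<k<2n$, $k\ne n$. If also $I_n=0$, then by Newton's identities they are the roots of $t^{2n}-\kappa$ for some $\kappa\ne0$. This gives $\zeta_{2n}\in\Q(\zeta_n)$, which is false for even $n$.
\end{proof}

\begin{remark}
The inequalities cannot be omitted. For the exterior square $\SU(8)\to\SU(28)$ we have $N(\fs)=W(A_7)$, but $\sum_{i<j}(x_i+x_j)^4=3(\sum x_i^2)^2$ on $\R^8_0$, so $I_4=0$.
\end{remark}

\subsection{The exceptional groups}

On $(\R^3_0)^3$, the weights of a $27$-dimensional representation of $E_6$ are
\[
x_i-y_j,\qquad y_i-z_j,\qquad z_i-x_j\qquad(1\le i,j\le3),
\]
and $W(E_6)$ is the group of all linear symmetries of this set. Write $p_d$ for the sum of their $d$th powers. The $56$-dimensional representation of $E_7$ restricts to $27+\overline{27}+1+1$, so for even $d$ the polynomial $p_d$ extends to an invariant of $W(E_7)$.

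The group $W(E_6)$ contains the coordinate permutations in each $\R^3_0$, the cyclic shift of $(x,y,z)$, and the map $(x,y,z)\mapsto-(x,z,y)$. The last has $(-1)$-eigenspace $\ff$. By Theorem~\ref{Springer}, $\ff$ is conjugate to the $(-1)$-eigenspace of the longest element, which is the usual Cartan subalgebra of $F_4$. In particular, its stabilizer acts on it as $W(F_4)$, and it contains regular vectors of $E_6$.

Let $\theta\in W(E_6)$ act by $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1)$ in each $\R^3_0$. With $\xi=(1,\zeta_3,\zeta_3^2)$, its $\zeta_3$-eigenspace is
\[
E=\{(a\xi,b\xi,c\xi):a,b,c\in\C\}.
\]
This eigenspace is maximal in both $E_6$ and $E_7$, whose degrees divisible by $3$ are $6,9,12$ and $6,12,18$. Putting $(A,B,C)=(a^3,b^3,c^3)$, the binomial theorem gives
\begin{equation}\label{Maschke}
\begin{aligned}
p_6|_E&=18\big(A^2+B^2+C^2-10(AB+BC+CA)\big),\\
p_9|_E&=756\,(A-B)(B-C)(C-A).
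\end{aligned}
\end{equation}
Up to scale, these are two of Maschke's classical invariants of the Hessian group.

\begin{lemma}\label{sextic}
The form $p_6|_E$ has no zero with $(a,b,c)\in\Q^3\setminus\{0\}$.
\end{lemma}
\begin{proof}
Suppose it has one, with $a,b,c$ integers without a common factor. Put $s=A+B+C$, $e=AB+BC+CA$, and $q=(A-B)^2+(B-C)^2+(C-A)^2$. The equation reads $s^2=12e$, or equivalently $2q=3s^2$. The first form shows $3\mid s$ and then $3\mid e$. Hence $(t-A)(t-B)(t-C)\equiv(t-ABC)^3\pmod 3$, so $a\equiv b\equiv c\not\equiv0\pmod3$. It follows that $A\equiv B\equiv C\equiv\pm1\pmod9$. Then $81\mid q$, whereas $s\equiv\pm3\pmod 9$ gives $81\nmid3s^2$.
\end{proof}

Call a point of $E$ \emph{real} if $a,b,c\in\R$. Complex conjugation acts on real points as the transposition $(2\,3)$ in each $\R_0^3$, so real invariants take real values there.

\begin{lemma}\label{real}
Let $W$ be $W(E_6)$ or $W(E_7)$, and suppose every real $W$-invariant is real at $v\in E$. Then $v$ or $iv$ is $W(E_6)$-conjugate to a real point of $E$.
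\end{lemma}
\begin{proof}
Let $f_6,f_9,f_{12}$ be the restrictions to $E$ of real basic invariants of $W(E_6)$; the other basic invariants vanish on $E$. We claim that $\Phi=(f_6,f_9,f_{12})$ maps the real points onto $\R^3$.

Its Jacobian $J$ is a nonzero real polynomial in $a,b,c$ of degree $24$. Since $1+\theta+\theta^2=0$, the $72$ roots fall into twelve subsystems $\{\pm\theta^k\alpha\}$ of type $A_2$, spanning distinct planes. A rotation of order three in the Weyl group of such a subsystem commutes with $\theta$ and acts on $E$ as a complex reflection of order three. The twelve mirrors $\ker\ell_1,\dots,\ker\ell_{12}$ are distinct, because a mirror and its complex conjugate span the complexified orthogonal complement of the plane. In suitable coordinates $\Phi$ depends on $\ell_k$ only through $\ell_k^3$, so $\ell_k^2$ divides $J$. By degree, $J=Q^2$ for a scalar multiple $Q$ of $\prod\ell_k$. As $J$ is real, $\overline Q=\pm Q$, so $J$ does not change sign on $\R^3$.

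The map $\Phi\colon\R^3\to\R^3$ is proper, since its components are homogeneous with no common zero but $0$. Its image has interior, so contains a regular value. All preimages of that value count with the same sign. Thus $\Phi$ has nonzero degree and is surjective.

Invariants separate orbits, so this proves the lemma for $E_6$. The invariants of $W(E_7)$ are even, so their restrictions to $E$ lie in $\R[f_6,f_{12},f_9^2]$. They include algebraically independent elements of degrees $6,12,18$, and so fill this ring, by comparison of Hilbert series. Hence $f_6(v)$ and $f_{12}(v)$ are real, and $f_9(v)$ is real or imaginary. So $\Phi(v)$ or $\Phi(iv)$ lies in $\R^3$, and the claim applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}(2)]
The exceptional degrees are
\begin{gather*}
G_2:\ 2,6;\qquad F_4:\ 2,6,8,12;\qquad E_6:\ 2,5,6,8,9,12;\\
E_7:\ 2,6,8,10,12,14,18;\qquad E_8:\ 2,8,12,14,18,20,24,30.
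\end{gather*}
Every irreducible classical Weyl group of rank at least two has $3$ or $4$ as a degree. Corollary~\ref{degrees} therefore leaves three possibilities for $N(\fs)$: type $A_1$; type $G_2$, with $G=F_4,E_6,E_7$; and type $F_4$, with $G=E_6,E_7$. The matrix $M_2$ is always nonzero, since the quadratic invariant is definite.

\emph{Type $A_1$.} A rational line is isotropy-formal exactly when an element of $W$ negates it. This always holds if $-1\in W$. For $E_6$ it means that the line is conjugate into $\ff$, by Theorem~\ref{Springer}.

\emph{Type $F_4$.} A Coxeter element of $N(\fs)$ has irreducible characteristic polynomial $t^4-t^2+1$. So $\fs$ is the smallest rational subspace whose complexification contains a certain nonzero $12$-vector of $W$. Only one degree of $W$ is divisible by $12$, so the lines spanned by such vectors are conjugate. There is thus at most one conjugacy class of $\fs$.

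It remains to test $\ff$. For $d=8,12$, only one degree of $W$ is divisible by $d$, so the basic invariant of degree $d$ vanishes at no nonzero $d$-vector. For $d=6$, the vector $(\xi,0,0)\in\ff_\C$ is a $6$-vector by way of $-\theta^2|_\ff\in W(F_4)$, and $p_6$ is nonzero there. So $\ff$ is isotropy-formal in $E_6$ and $E_7$, with $A(\ff)=\R[\ff]^{W(F_4)}$.

\emph{Type $G_2$ in $E_6$ and $E_7$.} Let $v\in\fs_\C$ be a $\zeta_3$-eigenvector of a rotation in $N(\fs)$, scaled so that a reflection in $N(\fs)$ sends $v$ to $\bar v$. Then real invariants are real at $v$. By Theorem~\ref{Springer} and Lemma~\ref{real}, a multiple of $v$ is conjugate to a real point $(a\xi,b\xi,c\xi)$. Taking real and imaginary parts, $\fs$ is conjugate to $\{(ax,bx,cx)\}$. This plane is rational, so the ratios $a:b:c$ are rational. In $E_6$, the odd invariant $p_9$ must vanish on it, because $-1\in N(\fs)$. By \eqref{Maschke}, two of $a,b,c$ agree, and after a cyclic shift $b=c$.

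Conversely, simultaneous coordinate permutations induce $W(A_2)$ on $P_{a,b,c}$. The map $-1$ is induced in $E_7$, and also in $E_6$ if $b=c$. Together these generate $W(G_2)$, and $M_6\ne0$ by Lemma~\ref{sextic}.

\emph{Type $G_2$ in $F_4$.} Since $A(\ff)=\R[\ff]^{W(F_4)}$, a subspace of $\ff$ has the same ring of restricted invariants in $F_4$ as in $E_6$. By Lemma~\ref{cover}, subspaces of $\ff$ conjugate under $W(E_6)$ are conjugate under $W(F_4)$. So the answer is the same as for $E_6$.
\end{proof}

\subsection{Blocks of small corank}

\begin{proposition}\label{list}
The entries of Table~\ref{blocks} are blocks with the stated data. Up to automorphism, every block of corank $c\in\{1,2\}$ appears there, and every block of dimension $r$ and corank $1\le c\le r-3$ is standard.
\end{proposition}
\begin{proof}
The zero subspace is always a block. Theorem~\ref{simple} covers the exceptional groups, and shows that a rational line is a block exactly when $W$ can negate it. This gives all entries with $r\le1$. So let $G$ be classical of rank $n=r+c$, with $r\ge2$. In the stated ranges, $n<2r$ or $(n,r)=(4,2)$.

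The nonzero weights in $\Lambda$ form a union of orbits of $\Gamma=N(Y)$. Orbit sizes are indices of proper parabolic subgroups, and so are as follows.
\begin{itemize}
\item For $A_r$: $r+1$, or at least $\max\{6,\binom{r+1}2\}$.
\item For $B_r$: $2r$, or at least $4r$, or $8$ when $r=3$.
\item For $D_r$ with $r\ge5$ odd: at least $2r$.
\item For $G_2$: $6$ or $12$. For the other exceptional types: more than $4r$.
\end{itemize}

If $G$ has type $A$, then $|\Lambda|\le2r$, or $|\Lambda|=5$ and $r=2$. So there is one nonzero orbit. The orbits of size $2r$ for $A_3$ and $D_r$ are stable under negation and have $I_d=0$ for an odd degree $d$. What remains is the standard block and the blocks $(x,-x)$ in $A_{2r-1}$ and $(x,-x,0)$ in $A_4$. These plainly have all $I_d\ne0$.

If $G$ has type $B$ or $D$, the degrees of $\Gamma$ are even and distinct, and $|\Lambda|\le4r-2$, or $|\Lambda|=8$ and $r=2$. A single nonzero orbit of size $2r$ gives the standard block. The orbits of size $6$ for $G_2$ and $8$ for $B_3$ give $\R^3_0$ and $\R^4_0$, possibly followed by a zero coordinate. To see that these are blocks, let $\sigma_k$ be the elementary symmetric functions. On $\R^4_0$ we have
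\[
\textstyle\prod_i(t^2-x_i^2)=(t^4+\sigma_2t^2+\sigma_4)^2-\sigma_3^2t^2 .
\]
The coefficients generate $\R[\sigma_2,\sigma_4,\sigma_3^2]$, the invariant ring of $S_4\times\{\pm1\}=W(B_3)$. Setting $x_4=0$ gives the corresponding statement for $W(G_2)$. The Pfaffian restricts to $\sigma_4$ or $0$.

The only other case is $\Gamma=W(B_2)$ with eight nonzero weights. Then, with rational $a,b>0$, the space $Y$ is one of
\[
(as,bs,at,bt),\qquad(as+bt,as-bt,bs+at,bs-at),\qquad(as,at,s+t,s-t).
\]
At the test vector $(s,t)=(1,i)$, the number $I_4$ is a positive multiple of $a^4+b^4$, of $a^4-6a^2b^2+b^4$, or of $a^4-4$ respectively. None of these vanishes. The Pfaffian is $\Gamma$-invariant in the first two cases and not in the third. This completes the list, and none of the nonstandard blocks found has $c\le r-3$.

We turn to the last two columns. In the classical rows $W_Y$ is read off from the coordinates. In $F_4$, a root $\alpha$ perpendicular to $P_{a,b,b}$ comes with the root $\theta\alpha$, so $W_Y$ is trivial or of type $A_2$.

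If $-1\in W$, then $-w_Y\in C_Y$. Hence $F_Y$ lies in the span of the roots of $W_Y$, and is spanned by the sums of the $C_Y$-orbits of simple roots. For a line, $C_Y=\{1,-w_Y\}$; for $W_Y$ of type $A_2$, the element $-w_Y$ exchanges the two simple roots; and for $(s,s,t,t)$, the permutation $(13)(24)$ exchanges them. This settles the nonstandard rows with $-1\in W$.

For a standard block, $C_Y$ acts trivially on $Y^\perp$, except that in type $D$ it changes the sign of the last coordinate. For the two lines in $A_3$ it is generated by $(14)(23)$ and $(13)(24)$ respectively. For $(x,-x)$ and $(x,-x,0)$ it permutes the nonzero coordinates transitively. For $\R^4_0\times0$ in $D_5$ it is $S_4\times\{\pm1\}$ acting on the first four coordinates. Finally, for $\ff$ in $E_6$ we have $W_Y=1$, and $\theta\in C_Y$ has no nonzero fixed vector.
\end{proof}

\section{Pairs of bounded corank}

\subsection{Attaching blocks}

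A Weyl group $\Gamma$ on $U$ splits it as $U_0\oplus U_1\oplus\dots\oplus U_l$, where $U_0$ is the fixed space and the other summands carry the irreducible factors of $\Gamma$. We always choose basic invariants and test vectors summand by summand.

\begin{lemma}\label{orth}
If $\phi$ is admissible, the spaces $\phi(U_i)$ are mutually perpendicular, and $\phi|_{U_i}$ is zero or injective for $i\ge1$.
\end{lemma}
\begin{proof}
The pullback of the inner product and the kernel of $\phi$ are $\Gamma$-invariant, and distinct summands have no irreducible constituent in common.
\end{proof}

\begin{remark}\label{twists}
Decompose $\fs'$ in this way under $N(\fs')$, and let $Y$ be a block of corank at most two. Every reflection in $W_Y$ is the reflection in a root. By Lemma~\ref{orth}, the twists are therefore the rational maps $\psi\colon\fs'\to F_Y$ of the following four kinds. Here $i\ge1$, and $\psi$ vanishes on the summands not mentioned.
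\begin{enumerate}
\item $U_0$ is mapped arbitrarily.
\item A line $U_i$ is mapped onto a line negated by an element of $W_Y$.
\item A line $U_i$ is mapped onto a root line of $W_Y$, and a second summand onto the perpendicular line. Either the second summand is $U_0$, or it is another line and its image is also a root line.
\item A plane $U_i$ is mapped isomorphically onto $F_Y$, carrying its Weyl group into $W_Y$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{attach}
Attaching a block $Y$ to an isotropy-formal $\fs'$ yields an isotropy-formal $\fs$ with $N(\fs)=N(\fs')\times N(Y)$.
\end{lemma}
\begin{proof}
The map $(u,y)\mapsto(u,\psi u+y)$ is admissible for $N(\fs')$ by the definition of a twist, and for $N(Y)$ because $C_Y$ fixes $F_Y$. Its index matrices are block triangular, with those of $\fs'$ and $Y$ on the diagonal. Apply Proposition~\ref{criterion}.
\end{proof}

\subsection{Matching summands with factors}

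Let $\fs$ be isotropy-formal of corank $c$. Write $\ft=\ft_0\oplus\ft_1\oplus\dots\oplus\ft_k$, where $\ft_0$ is the center and the other terms belong to the simple factors. Let $\pi_j$ be the projections. Their restrictions to $\fs$ are admissible for $N(\fs)$.

Independence of the columns of $M_1$ says that $\pi_0$ is injective on the fixed space $U_0$ of $N(\fs)$. The matrix $M_2$ has one row for each simple factor and one column for each nontrivial irreducible summand of $\fs$. An entry is nonzero exactly when the summand projects nontrivially to the factor. A nonzero term in a nonzero maximal minor thus assigns distinct factors to the summands. After renumbering and inserting zero summands, we have
\[
\fs=U_0\oplus U_1\oplus\dots\oplus U_k,\qquad N(\fs)=N_1\times\dots\times N_k,\qquad \pi_j|_{U_j}\text{ injective}.
\]
Put $Y_j=\pi_jU_j$ and $c_j=\dim\ft_j/Y_j$. Draw an arrow $i\to j$ if $i\ne j$ and $\pi_jU_i\ne0$. No arrow ends at $0$, since $W$ fixes $\ft_0$. By Lemma~\ref{orth},
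\begin{equation}\label{count}
\sum_{i\,:\,i\to j}\dim\pi_jU_i\le c_j,\qquad\sum_{j=0}^kc_j=c,
\end{equation}
and $\dim\pi_jU_i=\dim U_i$ whenever $i\to j$ and $i\ge1$.

Call $j\ge1$ \emph{good} if $Y_j$ is a block and $\pi_j$ identifies $N_j$ with $N(Y_j)$. If no arrow leaves $j$, then $U_j=Y_j$, and the columns belonging to $U_j$ are supported in the rows of the $j$th factor. Then $j$ is good by Proposition~\ref{criterion}. The same proposition shows that $j$ is good if $\dim U_j=1$.

\begin{lemma}\label{good}
Let $j$ be good, and put $Y=Y_j$, $U'=\bigoplus_{i\ne j}U_i$, and $N'=\prod_{i\ne j}N_i$. Form $W_Y$ in the $j$th factor. After conjugating $\fs$ by an element of $W_Y$, the map $\pi_j|_{U'}$ takes values in $F_Y$ and is admissible for $(N',W_Y)$.
\end{lemma}
\begin{proof}
An element of $W$ inducing an element of $N'$ fixes $U_j$, so its $j$th component lies in $W_Y$. This gives admissibility.

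Let $D$ be the chosen closed chamber of $W_Y$. After conjugation we may assume that $D\cap\pi_jU'$ spans $\pi_jU'$, since finitely many chambers cover this space. Let $h\in C_Y$. Because $j$ is good, there is an element of the $j$th Weyl group that agrees with $h$ on $Y$ and fixes $\pi_jU'$. It has the form $wh$ with $w\in W_Y$. For $z\in D\cap\pi_jU'$, the point $hz=w^{-1}z$ lies both in $D$ and in the $W_Y$-orbit of $z$, so it equals $z$. Hence $h$ fixes $\pi_jU'$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{two}]
The subspaces in (1) are isotropy-formal by Lemma~\ref{attach}. In (2), the root reflections negate $y_1+z_2$ and $z_1+y_2$ independently. For the resulting group of type $A_1^2$ on the plane they span,
\[
M_2=\begin{pmatrix}|y_1|^2&|z_1|^2\\|z_2|^2&|y_2|^2\end{pmatrix},
\]
which is invertible exactly under the stated inequality. This proves sufficiency.

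Now let $\fs$ be isotropy-formal with $c\le2$. We first arrange that every $j\ge1$ is good. If $j$ is not, then $\dim U_j\ge2$ and there is an arrow $j\to m$. By \eqref{count}, $\dim U_j=c_m=2$, all other $c_i$ vanish, and there is no other arrow. So $Y_j=\ft_j$, and $N_j$ is a proper irreducible reflection subgroup of a Weyl group of rank two. The only possibility is $W(A_2)<W(G_2)$.

No arrow leaves $m$, so $m$ is good. By Lemma~\ref{good}, $F_{Y_m}$ is a plane and $W_{Y_m}$ contains an element of order three. Table~\ref{blocks} then forces $Y_m=0$, so the $m$th factor has rank two. The column of $M_3$ belonging to $U_j$ is nonzero and $G_2$ has no cubic invariant, so this factor has type $A_2$. Assign $U_j$ to the $m$th factor instead of the $j$th. Every index is now good.

Conjugate in each factor as in Lemma~\ref{good}. If the arrows form no directed cycle, renumber the simple factors so that all arrows increase the index. The projection $\fs_m$ of $\fs$ to $\ft_0\oplus\dots\oplus\ft_m$ is then an isomorphic image of $U_0\oplus\dots\oplus U_m$. By induction and Lemma~\ref{attach}, $\fs_m$ is isotropy-formal with group $N_1\times\dots\times N_m$, and $\fs_{m+1}$ arises from it by attaching $Y_{m+1}$ along the map induced by $\pi_{m+1}$. With Proposition~\ref{list}, this gives (1).

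If there is a directed cycle, \eqref{count} shows that it has length two, say $1\to2\to1$. It also shows that $c_1=c_2=\dim U_1=\dim U_2=1$, that all other $c_i$ vanish, and that there are no other arrows. Both factors have rank two, and $W_{Y_1}$ and $W_{Y_2}$ are nontrivial by Lemma~\ref{good}. By the table, each factor has type $B_2$ or $G_2$, and $Y_j$ and $Y_j^\perp$ are root lines. So $\fs$ has the form in (2), and invertibility of $M_2$ gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
Omit the vertex $0$ if $\ft_0=0$. Indecomposability makes the graph of arrows connected, and by \eqref{count} it has at most $c$ edges. So $k\le c+1$. If $k=0$, then $G$ is a circle. If $k\ge1$, then $Y_0=\ft_0$ and $U_0\cap\ft_0=0$, since otherwise a central circle would split off. Hence $\dim\ft_0=\dim U_0\le\sum_{j\ge1}\dim\pi_jU_0\le c$.

Suppose the first simple factor has rank greater than $2c+2$. Then $r=\dim U_1\ge c+3$, so no arrow leaves $1$. Thus $1$ is good and $Y:=Y_1=U_1$. Indecomposability gives $c_1\ge1$, so $Y$ is standard by Proposition~\ref{list}. Take $U'$ and $N'$ as in Lemma~\ref{good}, and let $\phi'$ be the projection of $U'$ to $\bigoplus_{j\ne1}\ft_j$. By that lemma and Proposition~\ref{criterion}, it suffices to show that every $M_d(\phi')$ has independent columns.

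Consider the rows of the full matrix $M_d$ that come from the first factor. Each test vector projects into $Y_\C$ or $Y^\perp_\C$, and in type $D$ the Pfaffian vanishes on both. So only the row of the power sum $p_d$ can be nonzero, where $d\ge2$, and $d$ is even outside type $A$.

If $d$ is a degree of $N(Y)$, the column belonging to $Y$ is nonzero in this row and zero in all others. A relation among the columns of $M_d(\phi')$ would then extend to a relation among those of $M_d$.

If $d$ is not a degree of $N(Y)$, then $d>r+1$ in type $A$ and $d>2r$ otherwise. As $c_1<r$, it exceeds every degree of $W_Y$, so $W_Y$ has no nonzero $d$-vector. But $\pi_1$ sends test vectors of degree $d$ in $U'_\C$ to $d$-vectors of $W_Y$. The row of $p_d$ is therefore zero, and deleting it leaves the columns independent.
\end{proof}

\begin{remark}
The bound of $c+1$ simple factors is attained by the diagonal circle in $\Sp(1)^{c+1}$. Without a bound on the corank, the equivariant maps in Theorem~\ref{general}(1) cannot be avoided. Let $\phi\colon U\to\ft$ be any rational admissible map, and let $H$ be a compact, connected group with Cartan subalgebra $U$ and Weyl group $\Gamma$. Then the graph of $\phi$ is isotropy-formal in $H\times G$, because the rows from $H$ already have full rank. A table for all groups and all coranks would thus have to contain every admissible map.
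\end{remark}

\end{document}
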